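# Weak solutions to the steady compressible Navier–Stokes–Fourier system for every $\gamma\ge1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider steady flows of a heat conducting gas with constant viscosities, pressure $\varrho^\gamma+\varrho\theta$ and heat conductivity $1+\theta^m$ in a bounded three dimensional domain with slip boundary conditions. For $m>1$ and data of any size, weak solutions exist for every $\gamma\ge1$. Solutions with bounded density exist for $\gamma\ge3$ and $m>\frac{\gamma+1}{3\gamma-3}$ (with a constant heat transfer coefficient if $m\le1$), and also in a data dependent interval of exponents below $3$. The key estimate bounds the velocity pointwise by a potential of the entropy production.

**MSC:** 35Q30, 76N10. **Keywords:** steady compressible Navier–Stokes–Fourier system, slip boundary conditions, weak solutions, large data.

## 1. Introduction

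Let $\Omega\subset\mathbb R^3$ be a bounded $C^2$ domain with outer normal $\mathbf n$. The density $\varrho$, velocity $v$ and temperature $\theta$ of a steady flow satisfy

$$\operatorname{div}(\varrho v)=0,\qquad \int_\Omega\varrho=M>0,\tag{1.1}$$

$$\operatorname{div}(\varrho v\otimes v)-\operatorname{div}S+\nabla p=\varrho F,\tag{1.2}$$

$$\operatorname{div}J=\varrho F\cdot v,\qquad J=\big(\tfrac12\varrho|v|^2+\varrho e+p\big)v-Sv-\kappa(\theta)\nabla\theta .\tag{1.3}$$

Here $F\in L^\infty(\Omega)$ and $S=S(v)=2\mu D(v)+\lambda(\operatorname{div}v)I$, where $D(v)$ is the symmetric gradient and the constants satisfy $\mu>0$, $\lambda+\frac23\mu>0$. The constitutive laws are

$$p=\varrho^\gamma+\varrho\theta,\qquad e=\frac{\varrho^{\gamma-1}}{\gamma-1}+\theta,\qquad \kappa(\theta)=1+\theta^m,\tag{1.4}$$

with $\ln\varrho$ in place of the fraction if $\gamma=1$. Positive coefficients in front of these terms would change nothing below. On $\partial\Omega$ we prescribe

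$$v\cdot\mathbf n=0,\qquad (S\mathbf n+fv)\times\mathbf n=0,\qquad \kappa(\theta)\partial_{\mathbf n}\theta+L(\theta)(\theta-\theta_0)=0,\tag{1.5}$$

where $L(\theta)=1+\theta^l$, $0<\theta_*\le\theta_0\le\theta^*$ and $f\ge0$. If $f=0$, the domain is assumed not to be axially symmetric. For sufficiently regular solutions, (1.3) is equivalent to the internal energy balance

$$\operatorname{div}(\varrho\theta v)-\operatorname{div}(\kappa(\theta)\nabla\theta)=S:\nabla v-\varrho\theta\operatorname{div}v.\tag{1.6}$$

Lions [L] treated such problems with a high $L^s$ norm of $\varrho$ prescribed in place of the mass. Mucha and Pokorný [MP1] solved (1.1)–(1.5) with $\varrho\in L^\infty$ and $v,\theta\in W^{1,s}$ for all $s<\infty$, provided
$$\gamma>3,\qquad m=l+1>\frac{3\gamma-1}{3\gamma-7}.$$
In [MP2] they obtained weak solutions for $\gamma>\frac73$.

The widest range known to us for constant viscosities is due to Kreml, Piasecki, Pokorný and Skříšovský [KPPS], who take $l=0$. They construct weak solutions for $m>1$, $\gamma>\frac{5m-1}{3(m-1)}$, so always $\gamma>\frac53$. They construct variational entropy solutions, which need not satisfy (1.3), for $m>\frac12$, $\gamma>\max\{\frac{3m}{2m-1},\frac{5m+2}{3m}\}$, and they announce a sequel on $\gamma$ close to $1$. For viscosities growing linearly in $\theta$, a theory begun in [NP], Jesslé, Novotný and Pokorný [JNP] obtained variational entropy solutions for $\gamma>1$ and weak solutions for $\gamma>\frac54$.

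Our main results are the following.

**Theorem 1.** *Let $\gamma\ge1$, $m>1$ and $0\le l<2m-1$. Then (1.1)–(1.5) has a weak solution, with $v\in W^{1,6m/(3m+1)}(\Omega)$.*

**Theorem 2.** *Let $l\ge0$ be arbitrary if $m>1$, and let $l=0$ if $m\le1$.*

*(i) If $\gamma\ge3$ and $m>\frac{\gamma+1}{3\gamma-3}$, there is a weak solution which satisfies (1.6) and has $\varrho\in L^s$, $v,\theta\in W^{1,s}$ for all $s<\infty$. If $\Omega\in C^3$, then also $\varrho\in L^\infty$.*

*(ii) If $\Omega\in C^3$ and $m>\frac23$, there is $\gamma_0<3$, depending on the data, such that all these conclusions hold for $\gamma_0<\gamma<3$ as well.*

Solutions are understood as follows.

**Definition 1.** Let $\varrho\ge0$, $\int_\Omega\varrho=M$, $v\in W^{1,q}$ for some $q>\frac32$, $v\cdot\mathbf n=0$, and $\ln\theta,\theta^{m/2}\in W^{1,2}$. Put
$$\sigma=\frac{S:\nabla v}{\theta}+\frac{\kappa(\theta)|\nabla\theta|^2}{\theta^2}.$$
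The triple is a *weak solution* if $\operatorname{div}(\varrho v)=0$ holds in the weak and renormalized sense with test functions in $C^1(\overline\Omega)$, all integrands below are integrable, and

$$\int_\Omega\big((\varrho v\otimes v+pI-S):\nabla\varphi+\varrho F\cdot\varphi\big)=f\int_{\partial\Omega}v\cdot\varphi,\tag{1.7}$$

$$\int_\Omega(J\cdot\nabla\psi+\varrho F\cdot v\,\psi)=\int_{\partial\Omega}\big(L(\theta)(\theta-\theta_0)+f|v|^2\big)\psi,\tag{1.8}$$

$$\int_\Omega\sigma\psi-\int_{\partial\Omega}L(\theta)\frac{\theta-\theta_0}{\theta}\psi\le\int_\Omega\Big(\frac{\kappa(\theta)\nabla\theta}{\theta}-\varrho(\ln\theta-\ln\varrho)v\Big)\cdot\nabla\psi\tag{1.9}$$

for all $\varphi,\psi\in C^1(\overline\Omega)$ with $\varphi\cdot\mathbf n=0$ and $\psi\ge0$.

For constant viscosities and slip conditions, the two theorems contain all the ranges of $(\gamma,m,l)$ quoted above. In particular, the variational entropy solutions of [KPPS] with $m\le1$ can be replaced by the solutions of Theorem 2. The $L^\infty$ bound is stated in [MP1] for $C^2$ domains. Its proof multiplies traces of Sobolev functions by the curvatures of $\partial\Omega$; we use a similar step and assume $C^3$ to justify it. We do not settle constant heat conductivity, the pure law $p=\varrho\theta$, or boundedness of the density for all $\gamma<3$.

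Section 2 introduces the approximation and proves the uniform estimates. The main new step, Lemma 4, bounds $|v|^{2m/(m+1)}$ by a potential of $\sigma$, which can then be integrated against the kinetic energy. Section 3 solves the approximative system. Section 4 studies the effective viscous flux, and Section 5 passes to the limit.

Several ideas come from the barotropic theory. Weighted estimates of pressure and kinetic energy go back to [PS, FSW] and gave existence for $\gamma>1$ in [JZ, JN, PW]; their use with slip conditions is from [JN, JNP]. Lemma 2 adapts the barycentric transport field of Hong, Peng and Zhu [HPZ], which builds on [S, GJ]; we include a direct proof. The compactness of the density follows the scheme of Lions and Feireisl [L, F], and its maximum bound through the effective flux follows [L, MP1].

We write $\|\cdot\|_s$ and $\|\cdot\|_{1,s}$ for the norms of $L^s(\Omega)$ and $W^{1,s}(\Omega)$, and $d$ for the distance to $\partial\Omega$. Integrals without a domain are over $\Omega$. The constants in $\lesssim$ depend on the data and on fixed exponents, and are uniform for $\gamma$ in bounded sets. We pass to subsequences without relabelling. Besides the $L^s$ theory of the Neumann problem, we use the following standard facts.

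* **Korn and Poincaré.** If $v\cdot\mathbf n=0$ and $1<s\le2$, then $\|v\|_{1,s}\lesssim\|D(v)\|_s+\sqrt f\|v\|_{L^2(\partial\Omega)}$. For each $a>0$, $\|u\|_{1,2}\lesssim\|\nabla u\|_2+(\int_{\partial\Omega}|u|^a)^{1/a}$.
* **Lamé system.** The field $u$ with $u\cdot\mathbf n=0$ that solves $\int S(u):\nabla\varphi+f\int_{\partial\Omega}u\cdot\varphi=\int(A:\nabla\varphi+g\cdot\varphi)$ for all tangent $\varphi$ satisfies $\|u\|_{1,s}\lesssim\|A\|_s+\|g\|_s$ for $2\le s<\infty$.
* **Trace inequality [A].** If $\zeta\ge0$, $1<\tau\le3$ and $\int_{\Omega\cap B_\delta}\zeta\le A\delta^\tau$ for all balls $B_\delta$ of radius $\delta$, then $\int\zeta|u|^{2\tau}\lesssim A\|u\|_{1,2}^{2\tau}$.
* **Renormalization [DL].** Let $v\in W^{1,s}$, $0\le z\in L^{s'}$ and $\operatorname{div}(zv)=h\in L^1$. If $b\in C^1$ is constant for large arguments, then
$$\operatorname{div}(b(z)v)+(zb'(z)-b(z))\operatorname{div}v=b'(z)h.$$

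If $v\cdot\mathbf n=0$, the last identity can be tested by $C^1(\overline\Omega)$ functions, because $\eta^{-1}\int_{\{d<\eta\}}|v\cdot\nabla d|\to0$. Take $b(z)=-z\int_z^\infty g(y)y^{-2}dy$, with $g$ smooth and constant near $0$ and $\infty$, and then approximate. This shows that renormalized solutions of (1.1) satisfy

$$\int g(\varrho)\operatorname{div}v=0\quad\text{whenever $g$ is continuous and the integrand is in }L^1.\tag{1.10}$$

## 2. Approximation

Throughout, either $m>1$ and $l\ge0$, or $\frac13<m\le1$ and $l=0$. Let $\epsilon\ge0$, $k\in[1,\infty]$ and $t\in[0,1]$, with $t=1$ if $\epsilon=0$. The parameter $t$ serves only the fixed point argument. With an exponent $\beta\ge6$ to be fixed in Section 3, put
$$P(z)=z^\gamma+(z-k)_+^\beta,\qquad p=P(\varrho)+t\varrho\theta,\qquad j=t\varrho v-\epsilon\nabla\varrho .$$
The approximative system is

$$\begin{aligned}&\operatorname{div}j=0,\qquad\textstyle\int\varrho=M,\\ &j\cdot\nabla v-\operatorname{div}S+\nabla p=t\varrho F,\\ &j\cdot\nabla\theta-\operatorname{div}(\kappa(\theta)\nabla\theta)=h:=S:\nabla v-t\varrho\theta\operatorname{div}v.\end{aligned}\tag{2.1}$$

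The boundary conditions are $j\cdot\mathbf n=0$ and (1.5), with $\theta_0$ replaced by $\theta_t=t\theta_0+(1-t)\theta_*$. We call a weak solution of (2.1) *regular* if $\varrho,\theta\ge0$, $\varrho\in L^s$ and $v,\theta\in W^{1,s}$ for all $s<\infty$, and also $\varrho\in W^{1,s}$ when $\epsilon>0$.

Regular solutions satisfy

$$\|j\|_s+\|\epsilon\nabla\varrho\|_s\lesssim\|\varrho v\|_s\quad(1<s<\infty),\qquad \int g(\varrho)\operatorname{div}v\le0\tag{2.2}$$

for continuous nondecreasing $g$ of polynomial growth. The first bound holds because $j$ is the Helmholtz projection of $t\varrho v$. The second is (1.10) if $\epsilon=0$, and is trivial if $t=0$, as $\varrho$ is then constant. Otherwise it follows by approximation from $t\int g(\varrho)\operatorname{div}v=-\epsilon\int g'(\varrho)|\nabla\varrho|^2/\varrho$, valid for smooth $g$ constant near $0$.

Set
$$W=1+\int\varrho|F||v|,\qquad\Sigma=W^{\frac l{l+1}},\qquad T=\Sigma^{\frac1m}+W^{\frac1{l+1}},\qquad Y=1+\|\varrho\theta\|_2 .$$
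Let $\xi=1+\frac1m$ if $m>1$, and $\xi=1$ if $m\le1$. Then $\xi<2$, $T\lesssim W$ and $W\le\Sigma T\lesssim W^\xi$.

**Lemma 1.** *Regular solutions satisfy $\ln\theta\in W^{1,2}$ and, for $a>1$ and $\frac43\le\omega<m+1$,*

$$\int\sigma+\int_{\partial\Omega}\theta^{-1}\lesssim\Sigma,\qquad\int_{\partial\Omega}\theta^{l+1}\lesssim W,\qquad\|\theta^{m/2}\|_{1,2}^2\lesssim T^m,\tag{2.3}$$

$$\|v\|_{1,\frac{2a}{a+1}}^2\lesssim\Sigma\|\theta\|_a+W,\qquad\|v\|_{1,\frac{6m}{3m+1}}^2\lesssim W^\xi,\tag{2.4}$$

$$\|v\|_{1,2}^2\lesssim Y^2+W,\qquad\|(1+\theta)^{\omega/2}\|_{1,2}^2\lesssim Y^2+W^\omega.\tag{2.5}$$

*Proof.* Test the momentum equation by $v$ and use (2.2):

$$\int S:\nabla v+f\int_{\partial\Omega}|v|^2\le t\int\varrho\theta\operatorname{div}v+t\int\varrho F\cdot v.\tag{2.6}$$

This gives the first bound in (2.5). Adding the integrated heat equation gives $\int_{\partial\Omega}(\theta^{l+1}+f|v|^2)\lesssim W$.

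The convective term vanishes when the heat equation is tested by a function of $\theta$. With $(\theta+\eta)^{-1}$ we get
$$\int\Big(\frac{S:\nabla v}{\theta+\eta}+\frac{\kappa|\nabla\theta|^2}{(\theta+\eta)^2}\Big)+\int_{\partial\Omega}\frac{L\theta_t}{\theta+\eta}=\int_{\partial\Omega}\frac{L\theta}{\theta+\eta}+t\int\frac{\varrho\theta\operatorname{div}v}{\theta+\eta}.$$
Thus $\ln(\theta+\eta)$ is bounded in $W^{1,2}$ as $\eta\to0$, and $\theta>0$ a.e. In the limit the last term is nonpositive by (2.2), and $\int_{\partial\Omega}L\lesssim\Sigma$. Poincaré's inequality completes (2.3).

Since $|D(v)|^2\lesssim\sigma\theta$ and $\|\theta\|_{3m}\lesssim T$, the inequalities of Hölder and Korn give (2.4). Finally, the test function $(1+\theta)^{\omega-m-1}$ is bounded and decreasing in $\theta$. It gives $\int(1+\theta)^{\omega-2}|\nabla\theta|^2\lesssim W+Y\|v\|_{1,2}$, which completes (2.5). $\square$

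The next lemma supplies test functions that detect concentration of the pressure.

**Lemma 2.** *For every bounded set $E\subset\mathbb R^3$ of positive measure there is a convex $\psi\in C^{1,1}(\mathbb R^3)$ with $0\le\nabla^2\psi\le I$, $|\nabla\psi|\le|E|^{1/3}$, and $\Delta\psi\ge1$ a.e. in $E$.*

*Proof.* Let $Q$ be the closed ball centred at $0$ with $|Q|=|E|$. For $g\in C(Q)$ put
$$\psi_g(x)=\max_\pi\Big(x\cdot\bar\pi-\tfrac12|\bar\pi|^2-\int_Qg\,d\pi\Big),\qquad\mathcal J(g)=\int_E\psi_g+\int_Qg,$$
where $\pi$ runs over probability measures on $Q$ and $\bar\pi$ is the barycentre. Then $\psi_g$ is the Legendre transform of $\frac12|y|^2+\hat g(y)$, where $\hat g$ is the convex envelope of $g$ on $Q$. Hence $0\le\nabla^2\psi_g\le I$. Moreover, $X(x)=\nabla\psi_g(x)$ is the unique $y\in Q$ with $x-y\in\partial\hat g(y)$.

Replace $g$ by
$$\tilde g(y)=\sup_{x\in E}\big[\hat g(X(x))+(x-X(x))\cdot(y-X(x))\big]\le g(y).$$
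This preserves $\psi_g$ on $E$ and does not increase $\mathcal J$. The functions $\tilde g$ are convex and uniformly Lipschitz, and $\mathcal J(g+c)=\mathcal J(g)$. So $\mathcal J$ has a convex minimizer $g$. Put $\psi=\psi_g$.

Suppose $X(x)$ is interior to a segment in $Q$, of direction $e$, on which $g$ is affine. Then $X(x+se)=X(x)+se$ for small $s$. At almost every such $x$ the Hessian has eigenvalue $1$, so $\Delta\psi\ge1$.

Let $E_1$ be the rest of $E$. For $x\in E_1$, a maximizing $\pi$ has barycentre $X(x)$ and is carried by the convex set where $g$ equals its supporting affine function at $X(x)$. Since $X(x)$ is an extreme point of that set, $\pi=\delta_{X(x)}$.

Take $0\le\phi\in C(Q)$ and let $\pi_s$ be a maximizer for $g+s\phi$, $s>0$. Then
$$\frac{\psi_g(x)-\psi_{g+s\phi}(x)}s\ge\int_Q\phi\,d\pi_s\ge0,$$
and $\pi_s\rightharpoonup\delta_{X(x)}$ as $s\to0$ for $x\in E_1$. Minimality and Fatou's lemma yield $\int_{E_1}\phi(X(x))\,dx\le\int_Q\phi$. Thus for compact $A\subset E_1$,
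$$|A|\le|X(A)|\le\int_A\det\nabla^2\psi .$$
So $\det\nabla^2\psi\ge1$, and $\Delta\psi\ge3$, a.e. in $E_1$. $\square$

For the rest of this section we consider regular solutions with $\epsilon=0$. Fix $q\in(\frac32,2)$ and put
$$w=p+\varrho|v|^2,\qquad\Pi=1+\int w+\|v\|_{1,q}.$$
Then $\varrho\le1+p$ and $W\lesssim\Pi^{1/2}$. All constants are independent of $k$.

**Lemma 3.** *We have $\int_{\Omega\cap B_\delta}w\lesssim\Pi\delta$ for all balls, and $\int_Ep\lesssim\Pi|E|^{1/12}$ for all measurable $E\subset\Omega$. In particular, $\|p\|_{13/12}+\|\varrho\|_{13/12}\lesssim\Pi$.*

*Proof.* For Lipschitz $\varphi$ with $\varphi\cdot\mathbf n=0$ the momentum equation gives

$$\int(\varrho v\otimes v+pI):\nabla\varphi\lesssim\Pi\big(\|\nabla\varphi\|_{q'}+\|\varphi\|_\infty\big),\qquad q'<3.\tag{2.7}$$

Let $d_0>0$ be so small that $d$ is $C^2$ on $\{d\le d_0\}$ and $\Omega$ has exterior balls of radius $d_0$.

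*Balls.* It suffices to take a centre $y\in\Omega$. Put $A(x)=(\delta^2+|x-y|^2)^{1/2}$. If $d(y)\ge d_0$, let $\Psi=A$. Otherwise move the origin to the boundary point nearest to $y$ and write $y=d_ye$, $|e|=1$. Then let $\Psi=A+A_*$, where $A_*(x)=(\delta^2+|x+y|^2)^{1/2}$. In both cases $\Psi$ is convex, $\nabla^2\Psi\ge cI/\delta$ on $B_\delta(y)$, and $\|\nabla\Psi\|_\infty+\|\nabla^2\Psi\|_{q'}\lesssim1$.

We claim that $\partial_{\mathbf n}\Psi$ is Lipschitz on $\partial\Omega$, uniformly in $y$ and $\delta$. This is clear in the first case. In the second,
$$\partial_{\mathbf n}\Psi=(x\cdot\mathbf n)\Big(\frac1A+\frac1{A_*}\Big)-\frac{4d_y^2(e\cdot\mathbf n)(x\cdot e)}{AA_*(A+A_*)}.$$
On $\partial\Omega$ we have $A,A_*\gtrsim|x|+d_y$. The functions $x\cdot\mathbf n$ and $x\cdot e$ are $O(|x|^2)$, with tangential gradients $O(|x|)$. Differentiation proves the claim.

Let $\varphi_0$ be a uniformly Lipschitz extension of $(\partial_{\mathbf n}\Psi)\mathbf n$. Then (2.7) with $\varphi=\nabla\Psi-\varphi_0$ gives the first assertion.

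*General sets.* Assume $\eta=|E|^{1/4}\in(0,d_0)$, the other cases being trivial. Take $\varphi=\min(d,\eta)N$, where $N$ is a $C^1$ field equal to $\nabla d$ on $\{d<d_0\}$. Then $\nabla\varphi=1_{\{d<\eta\}}\nabla d\otimes\nabla d+O(\eta)$, so
$$\int_{\{d<\eta\}}p\lesssim\Pi\eta^{1/3}.$$
Next take $\varphi=\min(d/\eta,1)\nabla\psi$, with $\psi$ from Lemma 2. The divergence theorem gives $\|\nabla^2\psi\|_3^3\lesssim\int\Delta\psi\lesssim|E|^{1/3}$. Hence
$$\int_{E\cap\{d\ge\eta\}}p\lesssim\Pi\big(|E|^{1/9}+|E|^{1/3}/\eta\big).$$
Adding these bounds proves the second assertion. Applied to level sets, it bounds $p$ in weak $L^{12/11}$, hence in $L^{13/12}$. $\square$

**Lemma 4.** *Let $r=\frac{2m}{m+1}$ and let $\alpha<1$ be sufficiently close to $1$. Then*
$$\int w^\alpha|v|^r\lesssim\Pi^\alpha W^{\xi r/2}.$$
*If $W\lesssim1$, then also $\int w^\alpha(1+\ln^2\theta)\lesssim\Pi^\alpha$.*

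*Proof.* Put $\eta=1-\alpha$, so small that $1+\eta<3m$, and define
$$U(x)=1+\frac1\Sigma\int\frac{\sigma(y)\,dy}{|x-y|^{1+\eta}}.$$
By Lemma 3 and Hölder's inequality, $\int_{\Omega\cap B_\delta}w^\alpha\lesssim\Pi^\alpha\delta^{1+2\eta}$. Summing over dyadic annuli, and using Fubini's theorem and (2.3), we get

$$\int w^\alpha U\lesssim\Pi^\alpha.\tag{2.8}$$

Each $x\in\Omega$ is the vertex of a cone of fixed shape in $\Omega$. Along a ray of this cone, $\frac d{ds}\,v(x+se)\cdot e=e\cdot D(v)e$. Integrating with a cutoff in $s$ and averaging over $e$ gives
$$|v(x)|\lesssim\int\frac{|D(v)(y)|}{|x-y|^2}dy+\|v\|_1 .$$
In the same way, $|u(x)|\lesssim\int|\nabla u(y)||x-y|^{-2}dy+\|u\|_1$ for scalar $u$.

Split $|x-y|^{-2}=|x-y|^{-(1+\eta)/2}|x-y|^{-(3-\eta)/2}$ and apply the Cauchy–Schwarz inequality. For $u=\theta^{m/2}$ this yields $\theta\lesssim TU^{1/m}$. For $u=\ln\theta$ it yields $\ln^2\theta\lesssim U$ when $W\lesssim1$. For the velocity, $|D(v)|^2\lesssim\sigma\theta$ and (2.4) yield
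$$|v(x)|^2\lesssim\Sigma T\,U(x)\int\frac{U(y)^{1/m}}{|x-y|^{3-\eta}}dy+W^\xi .$$

The last integral is $\lesssim U(x)^{1/m}$. For $m\le1$ this follows from Minkowski's integral inequality and
$$\int|x-y|^{\eta-3}|y-z|^{-c}dy\lesssim|x-z|^{-c},\qquad c=\tfrac{1+\eta}m<3 .$$
For $m>1$ it follows from the case $m=1$ by Jensen's inequality. Therefore $|v|^2\lesssim W^\xi U^{1+1/m}$, that is, $|v|^r\lesssim W^{\xi r/2}U$. Now apply (2.8). $\square$

**Theorem 3.** *Regular solutions with $\epsilon=0$ satisfy the following bounds, uniformly in $k$.*

*(i) If $m>1$, then $W\lesssim1$, and $(1+w)(1+|v|+|\ln\theta|)$ is bounded in $L^a$ for some $a>1$.*

*(ii) If $z^\Gamma\lesssim1+P(z)$, where $\Gamma\ge3$ and $m>\frac{\Gamma+1}{3\Gamma-3}$, then $W+\|v\|_{1,2}+\|\theta\|_4\lesssim1$.*

*Proof.* Define $y\in(0,1)$ by $\alpha y+\frac{13}{12}(1-y)=1$, and put $s=y(2\alpha+r)$. Lemmas 3 and 4 give

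$$\int\varrho|v|^s\le\Big(\int w^\alpha|v|^r\Big)^y\Big(\int\varrho^{13/12}\Big)^{1-y}\lesssim\Pi^{1+\xi r/4}.\tag{2.9}$$

As $\alpha\to1$ we have $s\to2+r$. Since $\xi<2$, we can fix $s>2+\xi r/2$. Interpolation with the mass then gives
$$\int\varrho|v|^2\lesssim\Pi^{(2+\xi r/2)/s},$$
with an exponent below $1$. For the pressure, Lemma 3 gives
$$\int p\le C\Pi\,(M/c)^{1/12}+C_c(1+\|\theta\|_1),$$
by splitting at $\varrho=c$. Here $\|\theta\|_1\lesssim W\lesssim\Pi^{1/2}$. Choosing $c$ large, we conclude

$$\Pi\lesssim1+\|v\|_{1,q}.\tag{2.10}$$

*(i)* Take $q=\frac{6m}{3m+1}>\frac32$. By (2.4), $\|v\|_{1,q}\lesssim\Pi^{\xi/4}$, so $\Pi\lesssim1$. By (2.9) and Lemma 3, $w$ is bounded in $L^{a_0}$ for some $a_0>1$.

Put $Z=1+|v|+|\ln\theta|$, which is bounded in $L^3$. Since $1<r<2$, Lemma 4 bounds $\int w^\alpha Z^r$. Finally,
$$\int(wZ)^a\le\Big(\int w^\alpha Z^r\Big)^{a/r}\Big(\int w^{\frac{a(r-\alpha)}{r-a}}\Big)^{1-a/r},$$
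and the last power of $w$ is below $a_0$ when $a$ and $\alpha$ are close to $1$.

*(ii)* If $m>1$, we know $\Pi\lesssim1$. If $m\le1$, then (2.10) and (2.5) give $\Pi\lesssim Y$ and $W\lesssim Y^{1/2}$. In both cases $\|(1+\theta)^{\omega/2}\|_{1,2}\lesssim Y$ and $\Sigma\lesssim1$.

Let $u=\theta^{m/2}$, with mean $\bar u\lesssim W^{m/2}$. Then $\|u-\bar u\|_{1,2}\lesssim1$, and $1\le u\le2|u-\bar u|$ on $\mathcal H=\{\theta>C_0W\}$ for large $C_0$. Let $\zeta,A,\tau$ be as in the trace inequality. Applying it to $u-\bar u$ and to $(1+\theta)^{\omega/2}$, and interpolating, we get

$$\int_{\mathcal H}\zeta\,\theta^b\lesssim A\,Y^{2(b-m\tau)_+/(\omega-m)},\qquad0\le b\le\omega\tau.\tag{2.11}$$

Below, $o(1)$ denotes exponents that are as small as we wish when $\omega$ is close to $m+1$ and $a>3$ is close to $3$.

For $m\le1$ choose $q=\frac{2a}{a+1}$. With $\zeta=1$, $\tau=3$ and $b=a$, (2.11) gives $\|\theta\|_a\lesssim W+Y^{2(1-m)+o(1)}$. By (2.4), (2.10) and $W\lesssim\Pi^{1/2}$, it follows that
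$$\Pi\lesssim Y^{(1-m)_++o(1)},$$
which also holds for $m>1$.

Next take $\zeta=\varrho^2$. By Lemma 3 and Hölder's inequality we may use $A\approx\Pi^{2/\Gamma}$ and $\tau=3-4/\Gamma$. Note that $\omega\tau>2$. Outside $\mathcal H$ we have $\int\varrho^2\theta^2\lesssim W^2\Pi^{2/\Gamma}\lesssim Y^{5/3}$. Therefore
$$Y^2\lesssim Y^{5/3}+Y^{\frac2\Gamma(1-m)_++2(2-m\tau)_++o(1)}.$$
The last exponent is below $2$ because $3m(\Gamma-1)>\Gamma+1$. Hence $Y$, $\Pi$ and $W$ are bounded, and (2.5) finishes the proof. $\square$

## 3. Existence for the approximative system

We first fix $\beta$ and derive bounds that depend on $k$.

**Lemma 5.** *Regular solutions satisfy*

$$\|p\|_2\lesssim1+\|\theta\|_1+(1+\|\varrho\|_6)(1+\|v\|_{1,2}^2).\tag{3.1}$$

*If $\beta$ is large enough, depending only on $m$, then for $k<\infty$*

$$W+\|v\|_{1,2}+\|\theta\|_4+\|\varrho\|_{2\beta}\le C(k),\tag{3.2}$$

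*uniformly in $\epsilon$ and $t$.*

*Proof.* Let $\bar p$ be the mean of $p$. Test the momentum equation by Bogovskii's field $\varphi\in W^{1,2}_0$, for which $\operatorname{div}\varphi=p-\bar p$ and $\|\varphi\|_{1,2}\lesssim\|p-\bar p\|_2$. Since $\|j\|_3\lesssim\|\varrho\|_6\|v\|_6$, this bounds $\|p-\bar p\|_2$ as in (3.1). The set $\{\varrho\le2M/|\Omega|\}$ fills at least half of $\Omega$, and $p\lesssim1+\theta$ there. This bounds $\bar p$ and proves (3.1).

Let $a>2$ be close to $2$, let $s_0=\max\{6,\frac{2a}{a-2}\}$, and put $R=1+\|\varrho\|_{s_0}$. By (2.4), $W\lesssim1+\|\varrho\|_3\|v\|_{3/2}\lesssim RW^{\xi/2}$. So $W$ is bounded by a power of $R$.

Next, $Y\lesssim R(1+\|\theta\|_a)$. If $m>\frac23$, choose $a\le3m$, so that $\|\theta\|_a\lesssim W$. Otherwise interpolate between $L^{3m}$ and $L^{3\omega}$:
$$\|\theta\|_a^2\lesssim W^2(Y^2+W^\omega)^{\frac{2(a-3m)}{a(\omega-m)}}.$$
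The exponent is close to $2-3m<1$ when $\omega$ is close to $m+1$.

In both cases Lemma 1 gives $W+\|v\|_{1,2}+\|\theta\|_4\lesssim R^N$ with $N=N(m)$. By (3.1), $\|\varrho\|_{2\beta}^\beta\le C(k)R^{2N+1}$. It remains to take $\beta>\max\{2N+1,s_0\}$. $\square$

**Lemma 6.** *Regular solutions satisfy $\|\theta\|_\infty\lesssim1+\|h\|_2$. For $2\le s<\infty$, $\|\theta\|_{1,s}$ is bounded in terms of $\|h\|_s$ and $\|j\|_s$.*

*Proof.* Testing by $(\theta-c)_+$ with $c\ge\theta^*$ gives $\|(\theta-c)_+\|_{1,2}^2\lesssim\int|h|(\theta-c)_+$. Stampacchia's iteration yields the first bound. The function $K(\theta)=\int_0^\theta\kappa$ solves $-\Delta K(\theta)=h-\operatorname{div}(j\theta)$ with bounded Neumann data, which gives the second. $\square$

**Theorem 4.** *For $\epsilon>0$, $k<\infty$ and $t=1$, system (2.1) has a regular solution.*

*Proof.* We define a map $\mathcal T_t(\tilde v,\tilde\theta)=(v,\theta)$ on $C^{0,1/4}(\overline\Omega)^4$ in three steps.

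First solve $\operatorname{div}j=0$, $j\cdot\mathbf n=0$, $\int\varrho=M$, where $j=t\varrho\tilde v-\epsilon\nabla\varrho$. By [DV], the $W^{1,2}$ solutions of the first two conditions form a line spanned by a positive function. So $\varrho\ge0$ exists and is unique. The estimate $\epsilon\|\nabla\varrho\|_s\lesssim\|\tilde v\|_\infty\|\varrho\|_s$ and interpolation with the mass bound $\varrho$ in every $W^{1,s}$.

Second, solve the Lamé system with slip conditions:
$$-\operatorname{div}S(v)=-\operatorname{div}(j\otimes\tilde v)-\nabla\big(P(\varrho)+t\varrho|\tilde\theta|\big)+t\varrho F,$$
where $\operatorname{div}(j\otimes\tilde v)$ is the weak form of $j\cdot\nabla\tilde v$.

Third, solve the coercive linear problem
$$-\operatorname{div}(\kappa(|\tilde\theta|)\nabla\theta)+j\cdot\nabla\theta+t\varrho(\operatorname{div}v)_+\theta=S(v):\nabla v+t\varrho(\operatorname{div}v)_-|\tilde\theta|,$$
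with $\kappa(|\tilde\theta|)\partial_{\mathbf n}\theta+L(|\tilde\theta|)(\theta-\theta_t)=0$ on $\partial\Omega$. Testing by $\theta_-$ shows that $\theta\ge0$.

Bounded sets are mapped to bounded sets of $W^{1,s}$ for every $s<\infty$. Together with uniqueness in each step, this makes $\mathcal T$ compact and continuous, jointly in $t$. The map $\mathcal T_0$ is constant, equal to $(0,\theta_*)$. Fixed points of $\mathcal T_t$ are regular solutions of (2.1).

It remains to bound the fixed points. By (3.2) and (2.2), $\epsilon\nabla\varrho$ is bounded in $L^4$. So $\varrho$ is bounded in $L^\infty$, $j$ in $L^6$ and $p$ in $L^4$. The Lamé estimate bounds $v$ in $W^{1,3}$. Then $v$ and $j$ are bounded in all $L^s$, and $v$ in $W^{1,4}$. Lemma 6 bounds $\theta$ in $L^\infty$. Repeating the last two steps bounds $v$ and $\theta$ in all $W^{1,s}$. The Leray–Schauder theorem applies. $\square$

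## 4. Effective viscous flux

From now on $t=1$. Put $\nu=2\mu+\lambda$ and $G=p-\nu\operatorname{div}v$. Let $\psi\in W^{2,s}$, $s>1$, with $\partial_{\mathbf n}\psi=0$. Integration by parts for the tangent fields $v$ and $\nabla\psi$ (see [G, Theorem 3.1.1.1]) gives
$$\int S:\nabla^2\psi=\nu\int\operatorname{div}v\,\Delta\psi-2\mu\int_{\partial\Omega}(v\cdot\nabla\mathbf n)\cdot\nabla\psi .$$
Hence the momentum equation reads

$$\int G\Delta\psi=-\int j\otimes v:\nabla^2\psi-\int\varrho F\cdot\nabla\psi+\int_{\partial\Omega}(fv-2\mu\,v\cdot\nabla\mathbf n)\cdot\nabla\psi.\tag{4.1}$$

**Lemma 7.** *For regular solutions and $2\le s<\infty$,*

$$\|P(\varrho)\|_s\le\|G\|_s\lesssim\|p\|_1+\|j\otimes v\|_s+\|\varrho\|_s+\|v\|_{L^s(\partial\Omega)}.\tag{4.2}$$

*If $\Omega\in C^3$ and $\epsilon=0$, then $\|\varrho\|_\infty$ is bounded in terms of $\|p\|_1$, $\|\varrho\|_8$ and $\|v\|_{1,8}$.*

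*Proof.* By (2.2) with $g=P^{s-1}$ we have $\int P^{s-1}(p-G)\le0$, which gives the first inequality. The second follows from (4.1) by duality, using the $W^{2,s'}$ estimate for the Neumann problem and $\int G=\int p$.

If $\Omega\in C^3$, extend $\mathbf n$ to a $C^2$ field and put $g=fv-2\mu\,v\cdot\nabla\mathbf n$. This field is tangent to $\partial\Omega$, so the boundary term in (4.1) equals $\int\operatorname{curl}(g\times\mathbf n)\cdot\nabla\psi$. The right side of (4.1) is therefore $\int H\cdot\nabla\psi$, where
$$H=\varrho v\cdot\nabla v-\varrho F+\operatorname{curl}(g\times\mathbf n)\in L^4 .$$
Up to a constant, $G$ is the weak solution of the corresponding Neumann problem. Thus $\|G\|_\infty\lesssim\|p\|_1+\|H\|_4$. Let $s\to\infty$ in the first inequality of (4.2). $\square$

We consider sequences of regular solutions of two types:

* **(a)** $0<\epsilon_n\to0$, with $k<\infty$ and $\gamma$ fixed;
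* **(b)** $\epsilon_n=0$, $k_n\to\infty$ and $\gamma_n\to\gamma$.

In case (b) the limit function $P$ is $z^\gamma$. In both cases we assume, for some $a>1$,

$$W_n+\|\varrho_n\|_a+\|p_n\|_a+\big\|\,|j_n|(1+|v_n|)\big\|_a\le C.\tag{4.3}$$

By Lemma 1 we may assume that $v_n\rightharpoonup v$ in $W^{1,6m/(3m+1)}$, that $v_n\to v$ and $\theta_n\to\theta>0$ a.e., and that $\varrho_n\rightharpoonup\varrho$ in $L^a$. Decreasing $a$, we also have $G_n\rightharpoonup G$ in $L^a$.

**Lemma 8.** *Under these assumptions, $G_n\to G$ strongly in $L^1$.*

*Proof.* Let $g$ be the weak-$*$ limit of $\operatorname{sgn}(G_n-G)$, and put $g_n=\operatorname{sgn}(G_n-G)-g$. Let $u_n$ be the Newtonian potential with $\Delta u_n=g_n1_\Omega$. It is bounded in every $W^{2,s}(\Omega)$ and tends to $0$ in $C^1(\overline\Omega)$.

For $0\le\chi\in C_c^\infty(\Omega)$, use $\psi=\chi u_n$ in (4.1). With $\varphi_n=\nabla(\chi u_n)$ we obtain
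$$\int\chi G_ng_n=-\int v_n\cdot(j_n\cdot\nabla\varphi_n)+o(1).$$
Both $j_n\cdot\nabla\varphi_n$ and its product with $v_n$ are bounded in $L^{a_1}$ for $1<a_1<a$. Since $\operatorname{div}j_n=0$ and $\varphi_n\to0$ uniformly, $j_n\cdot\nabla\varphi_n\rightharpoonup0$. Egorov's theorem, applied to $v_n$, shows that the integral tends to zero. Consequently
$$\int\chi|G_n-G|=\int\chi(G_n-G)(g_n+g)\to0 .$$
The $L^a$ bound removes $\chi$. $\square$

## 5. Limit passage

We begin with the strong convergence of the density.

**Lemma 9.** *For sequences of type (a) or (b) satisfying (4.3), $\varrho_n\to\varrho$ a.e., and $(\varrho,v)$ is a renormalized solution of (1.1).*

*Proof.* Let $\langle\cdot\rangle$ denote integration in $z$ against the Young measure of $\varrho_n$ at $x$. Put
$$V(x,z)=\nu^{-1}\big(P(z)+z\theta(x)-G(x)\big).$$
By Lemma 8, $\operatorname{div}v_n-V(x,\varrho_n)\to0$ in measure. Since $\operatorname{div}v_n$ is equi-integrable, $g(\varrho_n)\operatorname{div}v_n\rightharpoonup\langle gV\rangle$ for bounded continuous $g$. In particular, $\langle V\rangle=\operatorname{div}v$.

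The entropy bound (2.3) and lower semicontinuity give $\int\langle V^2\rangle/\theta<\infty$. Moreover, $\theta|z-z'|\le\nu|V(z)-V(z')|$. Integrating in two independent variables $z,z'$, we deduce

$$\int\big\langle\!\big\langle\,|z-z'|\,|V(z)|\,\big\rangle\!\big\rangle\lesssim\int\frac{\langle V^2\rangle}{\theta}<\infty.\tag{5.1}$$

*Renormalization.* In case (a), Lemma 5 gives
$$\epsilon_n\|\nabla\varrho_n\|_2^2=-\tfrac12\int\varrho_n^2\operatorname{div}v_n\le C .$$
Thus $\epsilon_n\nabla\varrho_n\to0$ in $L^2$ and $\operatorname{div}(\varrho v)=0$. As $\varrho\in L^2$ and $v\in W^{1,2}$, the solution is renormalized.

In case (b), take a smooth concave $b_1$ with $b_1(z)=z$ for $z\le1$ and $b_1(z)=2$ for $z\ge3$. Put $b_i(z)=ib_1(z/i)$ and $\varrho^i=\langle b_i\rangle$. The renormalized equations for $\varrho_n$ give
$$\operatorname{div}(\varrho^iv)=\langle(b_i-zb_i')V\rangle,\qquad0\le b_i-zb_i'\le2i\,1_{\{z>i\}}.$$
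Renormalize this equation with a function $b$ that is constant on $[c,\infty)$, and let $i\ge4c$. Where $\varrho^i\le c$, the Young measure of $[0,2c]$ is at least $\frac12$. Also $|z-z'|\ge i/2$ for $z>i$ and $z'\le2c$. Hence
$$\big|b'(\varrho^i)\langle(b_i-zb_i')V\rangle\big|\lesssim\big\langle\!\big\langle1_{\{z>i\}}|z-z'|\,|V(z)|\big\rangle\!\big\rangle .$$
By (5.1) this tends to $0$ in $L^1$ as $i\to\infty$. Since $\varrho^i\to\varrho$ a.e., the limit is renormalized. The weak form of (1.1) follows from (4.3), Egorov's theorem and the a.e. convergence of $v_n$.

*Strong convergence.* Let $g(z)=\min(z,c)$. By (2.2), $\int\langle gV\rangle\le0$, while (1.10) gives $\int g(\varrho)\langle V\rangle=0$. Subtract and let $c\to\infty$, using (5.1) for domination:
$$0\ge\int\langle(z-\varrho)V(z)\rangle=\int\big\langle(z-\varrho)(V(z)-V(\varrho))\big\rangle\ge\frac1\nu\int\theta\,\langle(z-\varrho)^2\rangle .$$
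As $\theta>0$ a.e., the Young measure is a Dirac mass. $\square$

**Lemma 10.** *Consider a sequence of type (a) or (b). Suppose that $W_n+\|v_n\|_{1,2}+\|\theta_n\|_4\le C$ and $z^3\le C(1+P_n(z))$. Then a subsequence is bounded in $L^s\times W^{1,s}\times W^{1,s}$ for every $s<\infty$, and converges to a regular solution with $\epsilon=0$. In case (b) the limit has $k=\infty$.*

*Proof.* By (3.1), $\|\varrho_n\|_6^3\lesssim1+\|\varrho_n\|_6$. So $\varrho_n$ is bounded in $L^6$, and $p_n$ and $j_n\otimes v_n$ are bounded in $L^2$. Lemma 9 applies, and the limit satisfies (1.1) and (1.7) with $p=P(\varrho)+\varrho\theta$.

*Compactness of the velocity.* Since $p,\varrho v\otimes v\in L^2$, we may test (1.7) by $v$. The convective term vanishes because $\varrho v\in L^3$ and $|v|^2\in W^{1,3/2}$. The term $\int P(\varrho)\operatorname{div}v$ vanishes by (1.10). Thus the limit satisfies (2.6) with equality.

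The products $\varrho_n\theta_n$ are bounded in $L^{12/5}$, so they converge strongly in $L^2$. Comparison with (2.6) for $v_n$ gives $\limsup\int S(v_n):\nabla v_n\le\int S(v):\nabla v$. Therefore $v_n\to v$ strongly in $W^{1,2}$, and in $L^6$.

*Higher integrability.* Drop the index $n$, and put $A=1+\|\varrho\|_{12}$ and $X=1+\|v\|_{1,4}+\|p\|_4$. We have $\|j\otimes v\|_4\lesssim A\|v\|_{12}^2$. Hence (4.2) gives
$$A^3\lesssim1+\|G\|_4\lesssim A(1+\|v\|_{12}^2),\qquad\text{so}\qquad A\lesssim1+\|v\|_{12}.$$
By Lemma 6, $\|\theta\|_\infty\lesssim X^2$. Thus
$$\|\varrho\theta\|_4\le A\|\theta\|_4^{2/3}\|\theta\|_\infty^{1/3}\lesssim AX^{2/3}.$$
The Lamé estimate and Young's inequality now yield $X\lesssim1+\|v\|_{12}^3$.

Let $v^c$ be the componentwise truncation of $v$ at height $c$. The Gagliardo–Nirenberg inequality $\|u\|_{12}^3\lesssim\|u\|_6^2\|u\|_{1,4}$ gives
$$X\lesssim1+c^3+\|v-v^c\|_6^2\,X .$$
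By compactness in $L^6$, the coefficient of $X$ is small for large $c$, uniformly in $n$. So $X$ is bounded, and with it $\|v\|_\infty$ and $\|\theta\|_\infty$.

Now (4.2) gives $\|\varrho\|_{3s}^3\lesssim1+\|\varrho\|_s$ for every $s$, and so bounds $\varrho$ and $p$ in every $L^s$. The Lamé estimate and Lemma 6 give the remaining bounds. These bounds and the strong convergence of $\nabla v_n$ allow us to pass to the limit in the heat equation. $\square$

By Theorem 4 and Lemmas 5 and 10, **a regular solution with $\epsilon=0$ exists for every $k<\infty$ and $\gamma\ge1$.**

Every regular solution with $\epsilon=0$ satisfies (1.8), with
$$p=P(\varrho)+\varrho\theta,\qquad e\ \text{ replaced by }\ e+e_k(\varrho),\qquad e_k(\varrho)=\int_0^\varrho\frac{(z-k)_+^\beta}{z^2}dz .$$
To see this, test the momentum equation by $v\psi$ and the heat equation by $\psi$. Add the results and use the renormalized identity $\operatorname{div}(\varrho(e+e_k-\theta)v)=-P(\varrho)\operatorname{div}v$.

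It also satisfies (1.9), with equality. For this, test the heat equation by $\psi/(\theta+\eta)$, let $\eta\to0$, and use $\operatorname{div}(\varrho\ln\varrho\,v)=-\varrho\operatorname{div}v$. In particular, if $k=\infty$ or $\varrho\le k$, it is a weak solution in the sense of Definition 1 and satisfies (1.6).

**Proof of Theorem 2.** (i) Take regular solutions with $\epsilon=0$ and $k_n\to\infty$. Theorem 3(ii), with $\Gamma=\gamma$, provides the hypotheses of Lemma 10. The limit is the required solution. If $\Omega\in C^3$, its density is bounded by Lemma 7.

(ii) Suppose the assertion fails along a sequence $\gamma_n\uparrow3$. Put $k_n=2^{1/(3-\gamma_n)}$. Considering $z\le2k_n$ and $z\ge2k_n$ separately, we see that $z^3\lesssim1+P_n(z)$ uniformly in $n$. Take regular solutions with $\epsilon=0$ for these pressures. By Theorem 3(ii) with $\Gamma=3$ and Lemmas 10 and 7, $\|\varrho_n\|_\infty\le C$ along a subsequence. For large $n$ we have $C<k_n$, so these triples solve the original problem with exponent $\gamma_n$. This is a contradiction. $\square$

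**Proof of Theorem 1.** Take regular solutions with $\epsilon=0$ and $k_n\to\infty$. Theorem 3(i) implies (4.3). By Lemma 9, $\varrho_n,v_n,\theta_n$ converge a.e., and the limit is a renormalized solution of (1.1). We pass to the limit in (1.7)–(1.9) term by term.

*Pressure and convective terms.* We have $0\le\varrho e_k(\varrho)\le(\varrho-k)_+^\beta$, and $\varrho|\ln\varrho|\lesssim1+w^{1+\eta}$ for every $\eta>0$. By Theorem 3(i), all terms containing $\varrho_n$ are therefore bounded in some $L^a$ with $a>1$. They converge a.e., hence in $L^1$. The artificial terms tend to zero, since for a.e. $x$ we have $\varrho_n(x)<k_n$ for large $n$.

*Viscous terms.* With $q=\frac{6m}{3m+1}>\frac32$ we have $S(v_n)\rightharpoonup S(v)$ in $L^q$. Also $v_n\to v$ in $L^{q'}(\Omega)$ and in $L^2(\partial\Omega)$.

*Heat flux.* We have $\kappa(\theta)|\nabla\theta|\lesssim(1+\theta^{1+m/2})\sqrt\sigma$ and $\kappa(\theta)|\nabla\theta|/\theta\lesssim(1+\theta^{m/2})\sqrt\sigma$. These two fluxes are thus bounded in $L^{3m/(2m+1)}$ and $L^{3/2}$, and $\frac{3m}{2m+1}>1$. They are the gradients of $K(\theta_n)$ and $\ln\theta_n+\theta_n^m/m$, which converge in $L^1$. This identifies their weak limits.

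*Boundary terms.* The traces of $\theta_n^{m/2}$ converge in $L^s(\partial\Omega)$ for $s<4$. Since $l+1<2m$, we get $\theta_n\to\theta$ in $L^{l+1}(\partial\Omega)$. The term $L(\theta_n)\theta_0/\theta_n$ in (1.9) is handled by Fatou's lemma.

*Entropy production.* The sequences $D(v_n)/\sqrt{\theta_n}$ and $\sqrt{\kappa(\theta_n)}\,\nabla\ln\theta_n$ converge weakly in $L^2$ to the same expressions in $v$ and $\theta$. So $\int\sigma\psi\le\liminf\int\sigma_n\psi$.

Thus (1.7)–(1.9) hold, and Theorem 1 is proved. $\square$
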